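\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fak}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{stw}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{konw}[thm]{Convention}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathbf{U}}

\title{A third pattern of paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been conjectured that the reference graph of every semantic paradox contains either a cycle or the pattern of Yablo's paradox. We refute this, in ZFC, for infinitary propositional languages: there is a countable acyclic digraph which supports a paradox, although none of its vertices dominates a ray. It yields an acyclic digraph of size $\aleph_1$ with no dominating vertex and no kernel, which disproves a conjecture of Walicki. The paradox is an adaptation of the rank argument used by {\L}e{\l}yk and Wcis{\l}o in the model theory of compositional truth. We also show that $\aleph_1$ is optimal: every countable acyclic digraph with no dominating vertex has a kernel.
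\end{abstract}

\section{Introduction}

This paper is about the patterns of reference which make semantic paradoxes possible. Consider a family of sentences, each saying something about the truth values of members of the family. The family is \emph{paradoxical} if no distribution of truth values satisfies all of its Tarski biconditionals. Its \emph{reference graph} has an edge from every sentence to each sentence it speaks about. The graph of the Liar is a loop. The graph of Yablo's paradox \cite{Yablo}, in which each sentence denies all the later ones, is $(\omega,<)$ and has no cycle.

Rabern, Rabern and Macauley \cite{RRM} call a digraph \emph{dangerous} if it is the reference graph of a paradoxical family of infinitary propositional sentences, and they ask which digraphs are dangerous. The expected answer has been that the Liar and Yablo's paradox are essentially the only possibilities. It has been made precise in two ways.

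\begin{enumerate}
\item A reference graph is dangerous iff it contains a cycle or has the Yablo graph as a finitary minor. Beringer and Schindler \cite{BS} conjectured this in the setting of arithmetic with a truth predicate. The same statement is a candidate answer to the question of \cite{RRM}.
\item If a digraph has no odd cycle, and none of its rays contains infinitely many vertices dominating that ray, then it has a kernel. This is a conjecture of Walicki \cite{Wal}.
\end{enumerate}

Here a vertex \emph{dominates} a ray if it sends an infinite fan of paths to it. A \emph{kernel} is a consistent distribution of truth values for the family in which every sentence denies all the sentences it refers to (see \cite{Cook}).

Richardson \cite{Rich} proved that a digraph without odd cycles has a kernel if it is locally finite or has no rays. Walicki \cite{Wal} extended this to the case where each vertex is separated from all rays by a single finite set. He also proved his conjecture for digraphs with finitely many ends, and for some special arrangements of infinitely many ends.\footnote{The later preprint \cite{Wal2}, known to us only from its abstract, announces that the Liar or the Yablo pattern occurs in every paradox. By Theorem \ref{main}, this cannot hold in the form of statement 2.}

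We show that statement 2 is false, and that statement 1 is false as an answer to the question of \cite{RRM}. Our examples have no cycles, and no vertex in them dominates any ray at all. More exactly, we prove:
\begin{equation}\label{star}\tag{$\ast$}
\parbox{0.8\textwidth}{The least cardinality of an acyclic digraph which has no dominating vertex and no kernel is $\aleph_1$.}
\end{equation}

\subsection{A Short Commentary on the Main Result}

The counterexample comes from the model theory of truth. {\L}e{\l}yk and Wcis{\l}o \cite{LW}, building on Lachlan \cite{Lach} and Smith \cite{Smith}, showed that a model of arithmetic with a compositional truth predicate also has an inductive disquotational one. The core of their proof is a Rank Lemma. They construct formulae $\gamma_a$ such that $\gamma_{a+1}$ runs through the possible ranks of $\gamma_a$, stops at the right one, and then imitates a fixed formula of higher rank. (In \cite{KW} this device is called a disjunction with stopping conditions.) The ranks are well ordered, while $a,a-1,a-2,\ldots$ is infinite for nonstandard $a$. Hence some formula must have the top rank.

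If there is no top rank, the same mechanism is a paradox. Take infinite blocks of sentences $B_0,B_1,\ldots$, and let $B_n$ read the rank of $B_{n+1}$ and display a greater one. This graph is still full of Yablo patterns, so we make two changes. First, each block gets infinitely many successors, and its $i$-th sentence ignores the first $i$ of them. Every block is then read by only finitely many sentences, which destroys all domination. Second, the ranks are countable ordinals. The sentences of a block have no source of information in common, but they can all compute the lower limit of the ranks of the successors, and so they can agree on a greater rank.

Agreement by means of a tail invariant is familiar from infinite hat puzzles \cite{HT}. The difference between arbitrary and Borel invariants which appears here is of the kind found in Friedman's Borel diagonalization theorem \cite{Fr}.

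The lower bound in \eqref{star} is harder. Its proof uses Laver forcing with ultrafilters as a limit operator. It implies that an acyclic paradox in a countable language always has a ray with infinitely many vertices, each of which dominates \emph{some} ray. We do not prove that they can be taken to dominate the ray on which they lie. Thus statement 2 for countable digraphs, and statement 1 restricted to first-order arithmetical sentences, are not decided here.

\subsection{Structure of the paper}

Section \ref{defs} fixes the terminology and recalls the forcing that we need. Section \ref{easy} collects three elementary tools. The counterexamples are constructed in Section \ref{sec:main}. Section \ref{sec:count}, the most technical one, deals with countable digraphs.

\section{Notation and definitions}\label{defs}

\begin{konw}
\begin{enumerate}
\item We work in ZFC. In a digraph $G=(V,\to)$ we put $N(v)=\{u \mid v\to u\}$ and $N(X)=\bigcup_{v\in X}N(v)$.
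\item Paths, cycles and rays are directed. A path is finite and may consist of a single vertex. A \df{ray} is a sequence $w_0\to w_1\to\cdots$ of distinct vertices. Loops count as cycles. In an acyclic digraph, a concatenation of paths is a path.
\item Formulae are built from variables $p_v$ by negation and by conjunctions and disjunctions of arbitrary sets. The \df{size} of a formula is the cardinality of its (well-founded) syntactic tree.
\end{enumerate}
\end{konw}

\begin{defin}
A \df{system} on $G$ is a family $(\phi_v)_{v\in V}$ of formulae such that $\phi_v$ contains only variables $p_u$ with $u\in N(v)$. A \df{solution} is a valuation satisfying $p_v\equiv\phi_v$ for all $v$. The digraph is \df{dangerous} if some system on it has no solution, and \df{safe} otherwise.
\end{defin}

Requiring all the permitted variables to occur in $\phi_v$ would make no difference, since we can add tautological conjuncts.

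\begin{defin}
A set of vertices is \df{independent} if there is no edge between its members. A \df{kernel} is a set $K$ such that for every vertex $v$,
$$v\in K \iff N(v)\cap K=\emptyset.$$
Equivalently, $K$ is independent and meets $N(v)\cup\{v\}$ for every $v$.
\end{defin}

\begin{defin}
A vertex $v$ \df{dominates} a ray $R$ if there are infinitely many paths from $v$ to $R$ which are pairwise disjoint except for $v$. A vertex is \df{dominating} if it dominates some ray.

A set $F$ \df{separates} $X$ from $R$ if it meets every path from $X$ to $R$. The set $X$ is \df{small} if for every ray $R$ some finite set separates $X$ from $R$.
\end{defin}

\begin{obs}\label{fan}
In an acyclic digraph, $v$ is dominating iff $N(v)$ is not small. Indeed, a finite set cannot meet infinitely many disjoint paths. Conversely, if no finite set separates $N(v)$ from $R$, we can choose disjoint paths from $N(v)$ to $R$ one after another.
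\end{obs}

The remaining notions are used only in Section \ref{sec:count}. Let $\UU=(U_j)_{j\in\omega}$ be a sequence of nonprincipal ultrafilters on $\omega$. The forcing $\LL(\UU)$ consists of trees $p\subseteq\omega^{<\omega}$ with a \df{stem} $s$, comparable with all nodes of $p$, such that
$$\{n\mid t\cat n\in p\}\in U_{|t|}\quad\text{whenever } s\subseteq t\in p.$$
It is ordered by inclusion. A condition is \df{pure} if its stem is empty. The following properties are standard (for such forcings see \cite{Blass}).

\begin{fak}\label{laver}
\begin{enumerate}
\item Every statement of the forcing language is decided by a pure condition, and all pure conditions deciding it agree.
\item The union of the stems in a generic filter is a real $\xi\in\omega^\omega$, and the filter consists of the conditions having $\xi$ as a branch.
\item For every $j$, a real $\xi$ is generic for $\LL(\UU)$ iff its tail $(\xi(j),\xi(j+1),\ldots)$ is generic for $\LL(U_j,U_{j+1},\ldots)$.
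\end{enumerate}
\end{fak}

\begin{proof}
(1) Call $s$ good if some condition with stem $s$ decides the statement. If $U_{|s|}$-many successors of $s$ are good, then $U_{|s|}$-many of them give the same decision, so $s$ is good. If the empty sequence were not good, the nodes with no good initial segment would form a condition with no deciding extension, which is impossible. Any two pure conditions are compatible.

(2) For each $p$, the conditions which are contained in $p$ or have their stem outside $p$ are dense.

(3) The full trees with stems of length $j$ form a maximal antichain. Below each of them the forcing is isomorphic to the shifted one.
\end{proof}

\section{Easy or classical results}\label{easy}

We start with the simplest source of safety.

\begin{stw}\label{rayless}
An acyclic digraph without rays is safe.
\end{stw}

\begin{proof}
The converse of the edge relation is well founded, so the biconditionals define a valuation by recursion.
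\end{proof}

It is well known that systems can be translated into kernel problems (cf.\ \cite{Cook,Wal}). We have to check that the translation does not create domination.

\begin{lem}\label{transl}
Let $\kappa$ be an infinite cardinal, and let $(\phi_v)$ be a system of formulae of size at most $\kappa$ on an acyclic digraph $G$ with at most $\kappa$ vertices. There is an acyclic digraph $G'$ with at most $\kappa$ vertices such that:
\begin{enumerate}
\item $G'$ has a kernel iff the system has a solution;
\item if $G$ has no dominating vertex, then neither has $G'$;
\item if no ray of $G$ contains infinitely many dominating vertices, then the same holds in $G'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write ${\downarrow}\Phi$ for $\bigwedge_{\phi\in\Phi}\neg\phi$. We have
$$\neg\phi\equiv{\downarrow}\{\phi\},\qquad \bigvee\Phi\equiv\neg{\downarrow}\Phi,\qquad \bigwedge\Phi\equiv{\downarrow}\{\neg\phi\mid\phi\in\Phi\}.$$
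So we may assume that each $\phi_v$ uses only ${\downarrow}$ and is not a variable. To form $G'$, take disjoint copies of the syntactic trees, directed away from their roots. Identify the root of $\phi_v$ with $v$. Delete each leaf labelled $p_u$ and redirect the edge leading to it to the vertex $u$. By induction on subformulae, the kernels of $G'$ are exactly the sets of nodes true under solutions of the system.

The vertices from $V$ on a walk in $G'$ form a walk in $G$, so $G'$ is acyclic. Since the trees are well founded, the vertices from $V$ on a ray $R'$ of $G'$ form a ray $R$ of $G$.

Let $z$ belong to the tree of $v$, and suppose that a finite set $F$ separates $N(v)$ from $R$ in $G$. Let $F'$ be the union of $F$ and a finite initial segment of $R'$ containing $F\cap R'$. Suppose that a path of $G'$ from an out-neighbour of $z$ to $R'$ avoids $F'$. Prolong it along $R'$ until it ends in $V$. It still avoids $F$, and its vertices from $V$ form a path of $G$ from $N(v)$ to $R$. This is a contradiction.

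Hence $z$ can be dominating in $G'$ only if $v$ is dominating in $G$. This gives (2). It also gives (3), because a ray of $G'$ spends finitely many steps in each tree and enters every tree, except perhaps the first, at its root.
\end{proof}

The last tool is the semikernel argument of Neumann-Lara \cite{NL}.

\begin{lem}\label{semi}
Suppose that every nonempty $H\subseteq V$ has a nonempty subset $D$ such that $N(D)\cap H\subseteq D$ and the subgraph induced on $D$ has a kernel. Then $G$ has a kernel.
\end{lem}

\begin{proof}
By Zorn's Lemma, choose $K$ maximal among the independent sets such that every member of $N(K)$ has an out-neighbour in $K$. Let $H$ consist of the vertices outside $K$ with no out-neighbour in $K$. There are no edges between $H$ and $K$ in either direction.

Suppose that $H\neq\emptyset$, and take $D$ with a kernel $K'$ as in the assumption. Then $K'\ne\emptyset$ and $K\cup K'$ is independent. A member of $N(K')$ has an out-neighbour in $K'$ if it lies in $H$, and an out-neighbour in $K$ otherwise. This contradicts maximality. So $H=\emptyset$ and $K$ is a kernel.
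\end{proof}

\section{The Main Result}\label{sec:main}

\begin{thm}\label{main}
\begin{enumerate}
\item There is a countable acyclic digraph $\Gamma$ which is dangerous and has no dominating vertex.
\item There is an acyclic digraph with at most $\aleph_1$ vertices which has no dominating vertex and no kernel.
\end{enumerate}
\end{thm}

The proof rests on two lemmata, one about the graph and one about the sentences placed on it.

\begin{defin}
The vertices of $\Gamma$ are the pairs $(s,i)\in\omega^{<\omega}\times\omega$. Its edges are
$$(s,i)\to(s\cat n,j)\qquad\text{for all } n\geq i \text{ and all } j\in\omega.$$
The set $\{s\}\times\omega$ is the \df{block} of $s$, and $|s|$ is the \df{depth} of its members.
\end{defin}

\begin{lem}\label{tame}
$\Gamma$ is acyclic and has no dominating vertex.
\end{lem}

\begin{proof}
Each edge increases the depth by one, so there are no cycles. The blocks visited by a ray $R$ lie along one branch $f\in\omega^\omega$. Suppose that there is a path from $(t,j)$ to $R$. We may prolong it by one step along $R$. It follows that $t$ is an initial segment of $f$ and that the first edge of the path leads to the block of $t\cat f(|t|)$. Hence $j\leq f(|t|)$.

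Thus only finitely many vertices of each depth have a path to $R$. In particular, only finitely many members of any $N(v)$ have one, and they separate $N(v)$ from $R$.
\end{proof}

Fix a sequence $(a_\alpha)_{\alpha<\omega_1}$ of pairwise distinct subsets of $\omega$. These sets play the part of the fixed formulae of known rank in \cite{LW}.

\begin{defin}
Given a valuation, let $b_s=\{i\mid p_{s,i}\text{ is true}\}$. The \df{rank} of the block of $s$ is
$$r(s)=\begin{cases}\alpha & \text{if } b_s=a_\alpha,\\ 0&\text{if $b_s$ is none of the sets $a_\alpha$.}\end{cases}$$
\end{defin}

\begin{lem}[Rank Lemma]
There is a system $(\phi_{s,i})$ on $\Gamma$, with formulae of size at most $\aleph_1$, which has the following property. For each $s$, if a valuation satisfies $p_{s,i}\equiv\phi_{s,i}$ for all $i$, then
$$r(s)>r(s\cat n)\quad\text{for infinitely many } n.$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} assuming the Rank Lemma]
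Given a solution of this system, we could successively choose $n_0,n_1,\ldots$ with
$$r(\emptyset)>r(\langle n_0\rangle)>r(\langle n_0,n_1\rangle)>\cdots,$$
an infinite descending sequence of ordinals. So there is no solution. Together with Lemma \ref{tame}, this proves (1). Part (2) follows by Lemma \ref{transl} with $\kappa=\aleph_1$.
\end{proof}

\begin{proof}[Proof of the Rank Lemma]
For $\beta<\omega_1$ and $0<\alpha<\omega_1$ put
\begin{align*}
\varepsilon_{s,\beta}&=\bigwedge_{j\in a_\beta}p_{s,j}\wedge\bigwedge_{j\notin a_\beta}\neg p_{s,j},\\
\eta_{s,\alpha}&=\bigwedge_{\alpha\leq\beta<\omega_1}\neg\varepsilon_{s,\beta},\\
\theta_{s,i,\alpha}&=\bigwedge_{m\geq i}\ \bigvee_{n\geq m}\eta_{s\cat n,\alpha}.
\end{align*}
The first formula says that $b_s=a_\beta$, and the second that $r(s)<\alpha$. The third is our stopping condition. It says that $r(s\cat n)<\alpha$ for infinitely many $n$. Its truth value does not depend on $i$, although it mentions only the blocks of $s\cat n$ with $n\geq i$. Let
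$$\phi_{s,i}=\bigvee_{\substack{0<\alpha<\omega_1\\ i\in a_\alpha}}\Bigl(\theta_{s,i,\alpha}\wedge\bigwedge_{0<\beta<\alpha}\neg\theta_{s,i,\beta}\Bigr).$$
These formulae have size at most $\aleph_1$ and form a system on $\Gamma$.

Fix a valuation and a sequence $s$. The countably many ordinals $r(s\cat n)$ are bounded in $\omega_1$. So there is a least $\lambda<\omega_1$ such that $r(s\cat n)<\lambda$ for infinitely many $n$, and clearly $\lambda>0$. For every $i$, the formula $\phi_{s,i}$ is true iff $i\in a_\lambda$. If the biconditionals of the block hold, then $b_s=a_\lambda$, and hence $r(s)=\lambda$.
\end{proof}

Theorem \ref{main}(2) refutes Walicki's conjecture. It remains to discuss minors. For digraphs they can be defined in several ways, so we give an argument which does not depend on the choice.

By a \df{Yablo sequence} we mean a sequence $V_0,V_1,\ldots$ of disjoint finite sets of vertices, each connected in the underlying undirected graph, with an edge from $V_m$ to $V_n$ whenever $m<n$. A finitary Yablo minor is given by such a sequence, possibly subject to further conditions on directed paths inside the sets $V_n$. We use only that an infinite subsequence again gives such a minor, in the subgraph induced on its union.

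\begin{stw}\label{minor}
Every Yablo sequence in $\Gamma$ has an infinite subsequence whose union induces a safe subgraph.
\end{stw}

\begin{proof}
Each $V_n$ with $n>0$ contains an out-neighbour of the finite set $V_0$. So infinitely many of the sets contain a vertex of one fixed depth $d$. Keep only these sets, and let $W$ be their union.

For $t=s\cat k$ of length $d+1$, let $C_t$ be the union of the blocks of all sequences extending $t$. Every edge between $C_t$ and its complement starts in the finite set $\{(s,i)\mid i\leq k\}$. A retained set which meets $C_t$ also contains a vertex outside $C_t$. Being connected, it meets this finite set. By disjointness, $W\cap C_t$ is finite.

Every ray of $\Gamma$ has a tail in some $C_t$. So $W$ contains no ray, and Proposition \ref{rayless} applies.
\end{proof}

\begin{cor}
Even for countable acyclic digraphs, being dangerous is not equivalent to having the Yablo graph as a finitary minor.
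\end{cor}

\begin{proof}
If the dangerous digraph $\Gamma$ has no such minor, one implication fails. If it has one, then so does a safe subgraph of $\Gamma$, and the other implication fails.
\end{proof}

In particular, for any such notion of minor under which a Yablo minor implies danger, $\Gamma$ is a dangerous digraph with neither a cycle nor a Yablo minor.

\section{The countable case}\label{sec:count}

We now show that the uncountable disjunctions in the Rank Lemma cannot be avoided. Recall that a dominating vertex may dominate any ray, not necessarily one on which it lies.

\begin{thm}\label{count}
Let $G$ be an acyclic digraph in which every $N(v)$ is countable. If no ray of $G$ contains infinitely many dominating vertices, then $G$ has a kernel.
\end{thm}

\begin{lem}[Main Lemma]
Every countable acyclic digraph without dominating vertices has a kernel.
\end{lem}

\begin{proof}[Proof of Theorem \ref{count} assuming the Main Lemma]
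We verify the assumption of Lemma \ref{semi}. Let $H$ be nonempty. For $v\in H$, let $D_v$ be the set of vertices reachable from $v$ by a path of positive length inside $H$. If every $D_v$ contained a dominating vertex, concatenating paths would give a ray with infinitely many of them. So some $D_v$ contains none. If it is empty, take $D=\{v\}$. Otherwise take $D=D_v$, which is countable and has a kernel by the Main Lemma.
\end{proof}

The plan for the Main Lemma is as follows. If there is no kernel, then every attempt to list a kernel, with prescribed bounds on its successive members, gets stuck. We use this to terminate a recursive evaluation of the vertices. The bounds are chosen generically, and separately for different parts of the graph. This will allow us to make them as large as we like without changing the values already obtained. But then there is an attempt which never gets stuck.

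From now on, $G$ is acyclic and has no dominating vertex. Adding isolated vertices if necessary, we assume that $V=\omega$.

\begin{lem}\label{levels}
There are sets $X_0\subseteq X_1\subseteq\cdots$ and functions $m_\ell:\omega\to\omega$ such that, for all $\ell$:
\begin{enumerate}
\item $\ell\in X_\ell$ and $N(X_\ell)\subseteq X_{\ell+1}$;
\item $m_\ell(w)\leq w$, with equality iff $w\in X_\ell$;
\item if $w\to u$ and $u\notin X_\ell$, then $m_\ell(w)\leq m_\ell(u)$;
\item every ray meets $X_\ell$ in a finite set, and $m_\ell$ is eventually constant along it.
\end{enumerate}
\end{lem}

\begin{proof}
Finite sets and finite unions of small sets are small. Every $N(v)$ is small by Observation \ref{fan}. If $X$ is small, then so is $N(X)$. Indeed, a finite set $F$ separating $X$ from a ray also separates $N(X\setminus F)$ from it, and $N(X\cap F)$ is small.

Let $X^*$ be the set of all $w$ for which there is a path from $X$ to $w$ whose numerically least vertex is $w$. Then $X\subseteq X^*=X^{**}$. If $X$ is small, then so is $X^*$. To see this, suppose that $[0,n]$ separates $X$ from $R$. Each $w\in X^*$ with $w>n$ is reached from $X$ by a path avoiding $[0,n]$, so every path from $w$ to $R$ meets $[0,n]$.

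Define small sets
$$X_0=\{0\},\qquad X_{\ell+1}=\bigl(X_\ell\cup N(X_\ell)\cup\{\ell+1\}\bigr)^*.$$
Let $m_\ell(w)$ be the greatest value of $\min P$, where $P$ ranges over paths from $X_\ell$ to $w$. If there is no such path, let $m_\ell(w)=0$.

Item (1) is clear, and (2) holds because $0\in X_\ell=X_\ell^*$. If $w\to u$, then $m_\ell(u)\geq\min(m_\ell(w),u)$. For $u\notin X_\ell$ we also have $m_\ell(u)<u$, which gives (3). Finally, suppose that $[0,n]$ separates $X_\ell$ from a ray $R$. Then $R\cap X_\ell\subseteq[0,n]$ and $m_\ell\leq n$ on $R$. By (3), $m_\ell$ is eventually nondecreasing along $R$, so it is eventually constant.
\end{proof}

Fix the sets and functions constructed in this proof. Let $\lev(w)$, the \df{level} of $w$, be the least $\ell$ with $w\in X_\ell$. Along an edge the level increases by at most one. Along a ray it tends to infinity.

Let $\mathcal T$ be the tree of finite sequences $(u_0,\ldots,u_{n-1})$ with independent range such that $u_i\in N(i)\cup\{i\}$ for all $i<n$. The range of an infinite branch of $\mathcal T$ is a kernel. So, until the end of the proof of the Main Lemma, \emph{assume towards a contradiction that $\mathcal T$ has no infinite branch}.

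\begin{defin}
A sequence $\bar k=(k_0,\ldots,k_{\ell-1})$ of natural numbers is \df{alive} if $\ell\leq1$, or if there is $(u_0,\ldots,u_{\ell-2})\in\mathcal T$ with $u_i\leq k_{i+1}$ for all $i\leq\ell-2$.

A \df{signature} is a pair $(w,\bar k)$, where $\bar k$ has length $\lev(w)$. It is alive if $\bar k$ is. We write $(u,\bar k')\prec(w,\bar k)$ if $w\to u$, the sequence $\bar k$ is alive, and
$$k'_i=k_i\quad\text{whenever } i<\min(\lev(u),\lev(w))\text{ and } m_i(u)=m_i(w).$$
\end{defin}

\begin{lem}\label{wf}
The relation $\prec$ is well founded.
\end{lem}

\begin{proof}
The vertices of an infinite descending sequence of signatures form a ray. By Lemma \ref{levels}(4), for each $i$ the $i$-th entry of the signatures is eventually defined and constant, with some value $k_i$. Initial segments of alive sequences are alive, so every initial segment of $(k_i)_{i\in\omega}$ is alive. The nodes of $\mathcal T$ satisfying $u_i\leq k_{i+1}$ for all $i$ therefore form an infinite, finitely branching tree. By K\"onig's Lemma, $\mathcal T$ has an infinite branch, contrary to the assumption.
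\end{proof}

Next we introduce the generic bounds. Let $M$ be a countable transitive model of a sufficiently large finite part of ZFC, with $G\in M$. The objects defined so far in this section belong to $M$, and $\prec$ is well founded in $M$. If $h=(h_0,\ldots,h_{\ell-1})$ is a tuple of elements of $\omega^\omega$, let $h^{[j]}$ be the result of replacing the first $j$ values of each $h_i$ by zeros. We use the same notation for a single real.

We define, by recursion in $M$, iterations $Q_\ell$ of length $\ell$. Their generic filters over $M$ will be recoverable, uniformly, from $\ell$-tuples of reals. We call these tuples \df{histories} of length $\ell$. We shall maintain the following property:
\begin{equation}\label{fin}\tag{$\dagger$}
\text{changing finitely many values in a history gives a history.}
\end{equation}

Let $Q_0$ be trivial. Given $Q_\ell$, choose a $Q_\ell$-name for a nonprincipal ultrafilter on $\omega$, and let $U(h)$ be its value at the history $h$. By \eqref{fin}, each $h^{[j]}$ is a history, and $M[h^{[j]}]=M[h]$. Hence
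$$\UU_h=\bigl(U(h^{[j]})\bigr)_{j\in\omega}$$
is a sequence of ultrafilters of $M[h]$, defined uniformly in $M[h]$. Let $Q_{\ell+1}$ be $Q_\ell$ followed by $\LL(\UU_h)$. By Fact \ref{laver}(2), the histories of length $\ell+1$ are the tuples $h\cat\xi$ with $\xi$ generic for $\LL(\UU_h)$ over $M[h]$. A finite change in $h$ preserves $M[h]$ and alters only finitely many terms of $\UU_h$. So Fact \ref{laver}(3) gives \eqref{fin} for length $\ell+1$.

For a history $h$ of length at least $\lev(w)$, put
$$\sig(w,h)=\Bigl(w,\ \bigl(h_i(m_i(w))\bigr)_{i<\lev(w)}\Bigr).$$
We define a value $x(w,h)\in\{0,1\}$, which depends only on the first $\lev(w)$ members of $h$. For histories of length greater than $\lev(w)$ we use the abbreviation
$$y(w,h)=\begin{cases}1&\text{if } x(u,h)=0\text{ for all } u\in N(w),\\ 0&\text{otherwise.}\end{cases}$$

\begin{defin}\label{value}
Let $h$ be a history of length $\lev(w)$. If $\sig(w,h)$ is not alive, put $x(w,h)=0$. Otherwise, let $x(w,h)$ be the value which a pure condition of $\LL(\UU_h)$ forces, over $M[h]$, for $y(w,h\cat\xi)$, where $\xi$ is the generic real.
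\end{defin}

Let us check that this is legitimate. If $\sig(w,h)$ is alive and $u\in N(w)$, then $\sig(u,h\cat\xi)\prec\sig(w,h)$. We can therefore construct in $M$, by $\prec$-recursion on $\sigma=(w,\bar k)$, a $Q_{\lev(w)}$-name $\tau_\sigma$ whose value at $h$ is $x(w,h)$ whenever $\sig(w,h)=\sigma$. Indeed, for alive $\sigma$, the family $(\tau_{\sigma'})_{\sigma'\prec\sigma}$ provides a $Q_{\lev(w)+1}$-name for $y(w,h\cat\xi)$ which is correct for such $h$. We let $\tau_\sigma$ name the value forced for it by a pure condition of the last step. This value exists and is unique by Fact \ref{laver}(1).

The next lemma says that $x(w,h)$ ignores the initial values of the bounds. It is the reason why the $j$-th ultrafilter was computed from $h^{[j]}$ rather than from $h$.

\begin{lem}[Locality Lemma]
Let $h$ be a history of length $\ell=\lev(w)$.
\begin{enumerate}
\item If $h'$ is a history of length $\ell$ with $h'_i(j)=h_i(j)$ for all $i<\ell$ and $j\geq m_i(w)$, then $x(w,h')=x(w,h)$.
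\item If $\sig(w,h)$ is alive, then there is a pure condition $p_w$ of
$$\LL_w=\LL\bigl(U(h^{[w]}),U(h^{[w+1]}),\ldots\bigr)$$
such that $y(w,h\cat\xi)=x(w,h)$ for every generic $\xi$ whose tail from $w$ is a branch of $p_w$.
\end{enumerate}
\end{lem}

\begin{proof}
We use $\prec$-induction on $\sig(w,h)$. Let $h'$ be as in (1). It gives the same signature as $h$, so we may assume that this signature is alive. Since $m_i(w)\leq w$, we have $M[h']=M[h]$, and the sequences $\UU_{h'}$ and $\UU_h$ agree from the coordinate $w$ on.

Let $\xi$ and $\xi'$ have the same tail from $w$, generic for $\LL_w$. Then $h\cat\xi$ and $h'\cat\xi'$ are histories. Since $m_\ell(w)=w$, their $i$-th members agree from $m_i(w)$ on, for every $i\leq\ell$. If $u\in N(w)$ and $i<\lev(u)$, then $i\leq\ell$, and $m_i(u)\geq m_i(w)$ by Lemma \ref{levels}(3). So the induction hypothesis gives $x(u,h\cat\xi)=x(u,h'\cat\xi')$. The same argument applies to $h\cat\xi$ and $h\cat\xi^{[w]}$. Consequently
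$$y(w,h'\cat\xi')=y(w,h\cat\xi)=y(w,h\cat\xi^{[w]}).$$

The last value is computed from $h$, the generic tail and the names $\tau_\sigma$. So it is decided by a pure condition $p_w$ of $\LL_w$. Consider the tree which allows arbitrary values at the first $w$ coordinates and then follows $p_w$. It is a pure condition of both $\LL(\UU_h)$ and $\LL(\UU_{h'})$, and in both it forces this value for $y$. By Definition \ref{value}, the value equals both $x(w,h)$ and $x(w,h')$. This proves (1) and (2).
\end{proof}

\begin{proof}[Proof of the Main Lemma]
We construct an increasing sequence of histories together with vertices $u_0,u_1,\ldots$ At stage $\ell$ we have a history $h$ of length $\ell$ and vertices $u_0,\ldots,u_{\ell-1}$ such that:
\begin{enumerate}
\item[(a)] $\sig(w,h)$ is alive whenever $\lev(w)\leq\ell$;
\item[(b)] $x(w,h)=y(w,h)$ whenever $\lev(w)<\ell$;
\item[(c)] $u_i\in N(i)\cup\{i\}$ and $x(u_i,h)=1$ for all $i<\ell$;
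\item[(d)] $h_{i+1}(j)\geq u_i$ for all $j$, whenever $i+1<\ell$.
\end{enumerate}
Condition (c) makes sense because $N(i)\cup\{i\}\subseteq X_{i+1}$. At stage $0$ we take the empty history.

Suppose that we have reached stage $\ell$. For each $w$ of level $\ell$, take $p_w$ as in the Locality Lemma. These conditions decide statements which are given uniformly in $w$, so the whole family can be chosen in $M[h]$. Let $q$ consist of all $t\in\omega^{<\omega}$ such that:
\begin{itemize}
\item $(t(w),\ldots,t(|t|-1))\in p_w$ for every $w\leq|t|$ of level $\ell$;
\item if $\ell>0$, then all values of $t$ are at least $u_{\ell-1}$.
\end{itemize}
The immediate successors of a node $t\in q$ are subject to only finitely many requirements, and each requirement defines a set in $U(h^{[|t|]})$. Hence $q$ is a pure condition of $\LL(\UU_h)$. Choose a generic $\xi$ through $q$ and let $h^+=h\cat\xi$. We check the conditions for stage $\ell+1$.

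Condition (d) holds by the choice of $q$. Condition (b) holds for vertices of level $\ell$ by the choice of the $p_w$, and for vertices of lower level nothing has changed.

The vertices $u_0,\ldots,u_{\ell-1}$ have level at most $\ell$ and value $1$. By (b) for $h^+$, there is no edge between them. Thus
$$(u_0,\ldots,u_{\ell-1})\in\mathcal T.$$
Together with (d), this shows that $\sig(w,h^+)$ is alive for every $w$ of level $\ell+1$, so (a) holds.

Finally, the vertex $\ell$ has level at most $\ell$. By (b) there is $u_\ell\in N(\ell)\cup\{\ell\}$ with $x(u_\ell,h^+)=1$, which gives (c).

The sequence $(u_i)_{i\in\omega}$ is an infinite branch of $\mathcal T$. This contradicts our assumption, so $G$ has a kernel.
\end{proof}

The Main Lemma and Theorem \ref{main} together give \eqref{star}. Subgraphs of a digraph without dominating vertices have no dominating vertices, so we also obtain the following failure of compactness.

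\begin{cor}
There is an acyclic digraph of size $\aleph_1$ which has no kernel, although each of its countable subgraphs has one.
\end{cor}

Lemma \ref{transl} carries Theorem \ref{count} back to systems of sentences.

\begin{cor}\label{borel}
Suppose that a system of countable formulae on a countable acyclic digraph has no solution. Then some ray of the digraph contains infinitely many dominating vertices. In particular, every system of countable formulae on $\Gamma$ has a solution.
\end{cor}

This covers first-order arithmetic with a truth predicate $T$. Let $V$ be a set of sentences of that language, and suppose that the truth value of each $\psi\in V$ in $(\mathbb N,A)$ depends only on $A\cap N(\psi)$, where $N(\psi)\subseteq V$. This value is a Borel function of $A\cap N(\psi)$, so it is expressed by a countable propositional formula. Hence, if no $(\mathbb N,A)$ satisfies $T\psi\equiv\psi$ for all $\psi\in V$, the reference graph has a cycle or a ray with infinitely many dominating vertices.

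We close with the question that is left open. The digraph $\Gamma$ shows that danger depends on the language: it supports a paradox with formulae of size $\aleph_1$, but none with countable formulae. For countable formulae, the expected classification would follow if the vertices in Corollary \ref{borel} could always be chosen to dominate the ray on which they lie. We conjecture that they can. The proof above does not show it, because Lemma \ref{levels}(4) needs every set $N(v)$ to be small.

\end{document}
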